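# Exact Positive Neural Networks for Functional Renormalization Group Flows

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the functional renormalization group (fRG) flow of the quartic $O(N)$ model, in the local potential approximation with the Litim regulator, is exactly a neural network with one hidden layer and positive weights. At every scale, the field as a function of its source is a positive superposition of error functions. This holds for all $N$, dimensions and temperatures, and includes the infrared limit $k=0$. It follows that $O(\ln^2(1/\varepsilon))$ neurons give the effective potential and its field derivative to accuracy $\varepsilon$, uniformly across the symmetric, critical and broken regimes. As a uniform bound for this architecture, that order is optimal. The network has no propagator poles and needs neither a large-$N$ baseline nor a boundary condition. It can be trained from the flow equation by a sequence of linear programs, with an explicit error bound down to $k=0$. All results are analytical.

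## I. Introduction

Phase transitions in strongly correlated systems involve fluctuations on all length scales. The functional renormalization group (fRG) [1] includes them successively, by lowering a cutoff $k$ from an ultraviolet (UV) scale $\Lambda$ to zero. In the local potential approximation (LPA), this gives a nonlinear partial differential equation for the effective potential.

The infrared end of the flow is hard to compute. In the broken phase the potential becomes convex, and the solution approaches a pole of the equation [2]. This has motivated discontinuous Galerkin methods [3] and Hamilton–Jacobi formulations [4].

Physics-informed neural networks [5,6] offer another route. Tan, Fu, He and Wang [7] trained a network with about 198,000 parameters to correct the large-$N$ solution of the $O(N)$ flow. They reached $k=e^{-4}\Lambda$ and found close agreement with conventional solvers. Gurzó and Fejős [8] dispensed with the large-$N$ baseline for a related thermal flow. Their ansatz can produce negative inverse propagators, and they train for $k\ge0.2\Lambda$. Yokozaki [9] treated two fields at a finite infrared cutoff. In these works accuracy is assessed by comparison with other solvers. They leave open how large the network must be, whether training converges, and whether $k=0$ can be reached.

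In this work we answer these questions for the flow equation of Ref. [7]. The main step is to find a class of networks that the flow preserves exactly (Theorem 1). From it we obtain the optimal order of the number of neurons (Theorem 2) and a convex training procedure with an error bound (Theorem 3). To our knowledge the invariance is new, as is a convergence guarantee down to $k=0$ for a neural solver of this equation.

Several ingredients come from earlier work. The Legendre equivalence of the Litim and Polchinski flows is due to Morris [10]. The closest relative of our invariance theorem is the preservation of Lévy exponents by the inviscid Burgers equation [11,12]. Our class is different, and it also survives diffusion with a running viscosity. Splitting into Hopf–Lax and heat steps is an established method [13,14], and monotone refinement goes back to Nisio [15]. The approximation of completely monotone functions by short exponential sums is classical [16,17], with a recent sharp treatment of power laws in Ref. [18]. Networks with built-in convexity [19] and sequential training in time [20] are also known.

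Section II introduces the flow and its dual form. Section III presents the exact solution class, and Sec. IV the network and its error bounds. We conclude in Sec. V. Proofs are collected in the Appendix.

## II. The functional renormalization group in source variables

### A. Finite-temperature flow equation

Let $N\ge1$ be the number of fields, $d>0$ the dimension, and $\rho=\phi^2/2$. We set $\Lambda=1$. With the Litim regulator [21], the rescaled flow equation of Ref. [7] is

$$
\partial_kV_k=c\,k^{d+1}\left[\frac1{k^2+m_\sigma^2}+\frac{N-1}{k^2+m_\pi^2}\right],\tag{1}
$$

where $m_\pi^2=V_k'(\rho)$ and $m_\sigma^2=V_k'+2\rho V_k''$. The constant $c>0$ is proportional to the temperature $T$. The zero-temperature Euclidean flow has the same form. The initial condition is

$$
V_1(\rho)=\tfrac\lambda2(\rho-\rho_\Lambda)^2,\qquad\lambda>0,\qquad a\equiv1-\lambda\rho_\Lambda>0 .\tag{2}
$$

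The last inequality says that the UV propagators have no pole.

We call a solution *regular* if it has three properties:

- It is a classical solution on $\phi\in\mathbb R^N$ for $0<k<1$, and is continuous up to $k=1$.
- Both denominators in Eq. (1) are positive.
- For each $k_0>0$, one has $V_k'\ge0$ at large $\rho$, uniformly in $k\ge k_0$.

### B. Dual flow equation

Put $s=1-k^2$ and $U_k=V_k+k^2\rho$, and define

$$
W(s,J)=\sup_{\phi\in\mathbb R^N}\,[J\cdot\phi-U_k].
$$

The Hessians of $W$ and $U_k$ are inverse to each other, and $\partial_kW=-\partial_kU_k$ at conjugate points. Equation (1) therefore becomes [10]

$$
\partial_sW=\tfrac12|\nabla W|^2+\nu(s)\Delta W,\qquad\nu(s)=\tfrac c2(1-s)^{d/2}.\tag{3}
$$

We denote the initial value by $W_0$. For radial functions we also write $J$ and $\phi$ for the moduli. The equation of state $M_k(J)=\partial_JW$ determines the field and both masses:

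$$
\phi=M_k(J),\qquad k^2+m_\pi^2=\frac J{M_k(J)},\qquad k^2+m_\sigma^2=\frac1{M_k'(J)}.\tag{4}
$$

Fix any $\bar c\ge Nc$. We measure errors in the norm

$$
\|F\|=\sup_J\frac{|F(J)|}{\psi(J)},\qquad\psi=\Big(1+\frac{|J|^2}{R^2}\Big)^2,\qquad R^2=\max\Big\{\frac{20}\lambda,\,6\bar c\Big\}.\tag{5}
$$

## III. Exact structure of the flows in the $O(N)$ model

### A. An invariant class

Let $\mathcal K$ be the set of finite functions on $J>0$ of the form

$$
M(J)=bJ+\int_{(0,\infty]}\operatorname{erf}(wJ)\,\mu(dw),\qquad b\ge0,\quad\mu\ge0,
$$

with $\operatorname{erf}(\infty)=1$. In terms of the tail $S(v)=\mu((v,\infty])$,

$$
M(J)=J\Big[b+\frac2{\sqrt\pi}\int_0^\infty S(v)\,e^{-v^2J^2}dv\Big].\tag{6}
$$

Positivity of $\mu$ means that $S$ is nonnegative and nonincreasing. Let $\mathcal W_\beta$ be the set of radial functions $F(J)=F(0)+\int_0^{|J|}M$ with $M\in\mathcal K$ and $M(J)\le\beta(J+R)$.

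The two terms in Eq. (3) generate the semigroups

$$
Q_\delta F(J)=\sup_y\Big[F(y)-\frac{|y-J|^2}{2\delta}\Big],\qquad H_\tau=e^{\tau\Delta}.
$$

The first lowers the regulator mass, and the second adds the loop contribution.

**Proposition 1.** *Let $F\in\mathcal W_\beta$ have radial derivative $M$ and tail $S$.*

*(a) $H_\tau F\in\mathcal W_\beta$. Its tail vanishes for $4\tau u^2\ge1$, and otherwise equals*

$$
S_\tau(u)=(1-4\tau u^2)^{(N-1)/2}\,S\Big(\frac u{\sqrt{1-4\tau u^2}}\Big).\tag{7}
$$

*(b) If $\delta\beta<1$, then $Q_\delta F\in\mathcal W_{\beta'}$ with $1/\beta'=1/\beta-\delta$. Its radial derivative at $J>0$ is $M(y)$, where $y$ is the unique positive solution of*

$$
y=J+\delta M(y).\tag{8}
$$

Part (b) rests on the fact that $\mathcal K$ is closed under composition.

### B. Solution at finite $N$

**Theorem 1.** *For all $N\ge1$, $d>0$ and $c>0$, Eqs. (1) and (2) have exactly one regular solution. It converges locally uniformly as $k\to0$. For every $k\in[0,1]$ there is a positive measure $\mu_k$ such that*

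$$
M_k(J)=\int_{(0,\infty]}\operatorname{erf}(wJ)\,\mu_k(dw),\qquad J>0.\tag{9}
$$

*For $k>0$ there is no mass at $w=\infty$.*

At $k=0$ the potential is flat for $\phi\le M_0(0^+)=\mu_0(\{\infty\})$. Convexity restoration thus corresponds to weight moving to $w=\infty$, and the weight that arrives there is the order parameter.

Equation (9) also shows that the equation of state is analytic in the sector $|\arg J|<\pi/4$, at every scale and temperature. Moreover,

$$
(-1)^p\frac{\partial^pM_k'}{\partial(J^2)^p}\ge0,\qquad p=0,1,2,\dots
$$

The case $p=0$ is convexity of $U_k$, and $p=1$ is the analogue of the Griffiths–Hurst–Sherman inequality [22].

## IV. Positive network representation of the effective potential

### A. Network architecture and loss function

We replace the measure in Eq. (9) by a finite sum,

$$
M_\theta(J)=\sum_la_l\operatorname{erf}(w_lJ),\qquad a_l\ge0,\quad0<w_l<\infty .\tag{10}
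$$

This network has one hidden layer and no biases. With one further parameter $W_\theta(0)$, we set

$$
W_\theta(J)=W_\theta(0)+\int_0^JM_\theta,\qquad V_\theta=\sup_{J\ge0}\,[J\phi-W_\theta(J)]-k^2\rho .
$$

By Eq. (4), both inverse propagators are positive on the network's whole range $\phi<\sum_la_l$, for every choice of parameters.

To define the loss, fix a tolerance $0<\xi\le1/8$ and put

$$
q=\Big\lceil\log_2\frac{30}\xi\Big\rceil,\qquad\ell=\Big\lceil2\log_2\frac1\xi\Big\rceil,\qquad n_\xi=q\ell,\qquad\eta=\frac\xi{4q}.\tag{11}
$$

Let $J_-=\xi R$ and $J_+=2^\ell J_-\ge R/\xi$. Divide $[J_-,J_+]$ into $\ell$ intervals of the form $[A,2A]$, and place $q$ Chebyshev nodes in each. Call these nodes $x_i$. For a nonzero target $M\in\mathcal K$, the loss is

$$
L(\theta;M)=\max_{i\le n_\xi}\left|\frac{M_\theta(x_i)}{M(x_i)}-1\right|.\tag{12}
$$

The candidate inner weights form a geometric sequence of ratio $1+\eta$. It starts at $w_-=\sqrt\eta/J_+$ and ends at its first term $w_+\ge\sqrt{\ln(1/\eta)}/J_-$. Minimizing Eq. (12) over $a_l\ge0$ is then a linear program.

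**Proposition 2.** *Let $M\in\mathcal K$ be nonzero.*

*(a) The linear program has value at most $\eta$. It has an optimal solution with at most $n_\xi$ nonzero weights.*

*(b) Every network (10) with $L(\theta;M)\le\eta$, of any width, satisfies $|M_\theta-M|\le\xi M$ on all of $[J_-,J_+]$.*

### B. Convergence results

From now on we fix a field range $\phi\le\phi_{\max}$. Constants $C$ depend only on $\lambda$, $\rho_\Lambda$, $\phi_{\max}$ and $\bar c$. In particular, they are independent of $k$, of $d$ and of the distance to the critical temperature.

#### 1. Number of neurons

**Theorem 2.** *(a) For every $k\in[0,1]$ and $0<\varepsilon\le1/2$, there is a network with at most $C\ln^2(1/\varepsilon)$ neurons such that*

$$
\sup_{\phi\le\phi_{\max}}\big(|V_\theta-V_k|+|\partial_\phi V_\theta-\partial_\phi V_k|\big)\le\varepsilon .
$$

*(b) Let $\rho_\Lambda>0$, $k^2=\lambda\rho_\Lambda$ and $n\ge1$. For all sufficiently small $c$, depending on $n$, every network (10) with $n$ neurons satisfies*

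$$
\sup_{\phi\le\phi_{\max}}|V_\theta-V_k|\ge e^{-C\sqrt n}.
$$

Hence $\ln^2(1/\varepsilon)$ is the best order that holds uniformly in scale and temperature. Part (a) includes the nonanalytic potentials at $k=0$. It requires no knowledge of the critical exponents or of the edge of the flat region.

#### 2. Training convergence

Choose a number of steps $K$, and set

$$
k_j=\Big(1-\frac jK\Big)^{1/(d+2)},\qquad\delta_j=k_{j-1}^2-k_j^2,\qquad\tau=\frac c{(d+2)K}.
$$

The last scale is $k_K=0$. The targets are generated by the flow itself:

$$
F_0=W_0,\qquad F_j=Q_{\delta_j}H_\tau W_{\theta_{j-1}}.\tag{13}
$$

By Eqs. (6)–(8), their derivatives at the nodes require only one-dimensional integrals and a scalar root search. At step $j$ we choose a network with

$$
W_{\theta_j}(0)=F_j(0),\qquad L(\theta_j;F_j')\le\eta .\tag{14}
$$

**Theorem 3.** *Let $\xi\le1/[8(K+1)]$. At every step the linear program supplies a network that satisfies Eq. (14) and has at most $n_\xi$ neurons. Every sequence of networks satisfying Eq. (14) obeys*

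$$
\|W_{\theta_j}-W(1-k_j^2)\|\le R^2\Big[\frac1{2\sqrt K}+110\,(K+1)\,\xi\Big],\qquad0\le j\le K.\tag{15}
$$

*In particular, take $K=\lceil\varepsilon^{-2}\rceil$ and $\xi=\varepsilon/[220(K+1)]$ with $\varepsilon\le1/C$. Then the networks have $O(\ln^2(1/\varepsilon))$ neurons. On $\phi\le\phi_{\max}$, the errors of $V$ and $\partial_\phi V$ are at most $C\varepsilon$ and $C\sqrt\varepsilon$, respectively.*

Each optimization is convex, so no initial guess or transfer learning is involved. The stiffness of Eq. (1) does not enter the bound.

#### 3. Residual-based training

One may instead let the weights depend smoothly on $k$ and minimize a residual, as in Refs. [7–9]. In source variables the residual bounds the error directly.

**Proposition 3.** *Let $F$ be continuous on $[0,s_1]\times\mathbb R^N$, with $s_1\le1$, and of class $C^{1,2}$ for $0<s<s_1$. Suppose that $|\nabla F|\le\frac12(|J|+R)$ and*

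$$
\big\|\partial_sF-\tfrac12|\nabla F|^2-\nu\Delta F\big\|\le r(s),
$$

*with $r$ continuous on $[0,s_1]$. Then*

$$
\|F(s_1)-W(s_1)\|\le e^4\Big[\|F(0)-W_0\|+\int_0^{s_1}r\,ds\Big].
$$

#### 4. Fixed points

The dimensionless equation of state is $k^{-(d-2)/2}M_k(k^{(d+2)/2}\bar J)$. It belongs to $\mathcal K$ for every $k>0$, and $\mathcal K$ is closed under pointwise limits. Every fixed point whose equation of state is such a limit therefore lies in $\mathcal K$, and Proposition 2 applies to it. This covers the Wilson–Fisher fixed point whenever the critical flow converges to it. We do not prove that convergence here.

## V. Conclusion and Outlook

The flow studied numerically in Ref. [7] stays within the positive superpositions of error functions at every $N$ and temperature. This exact structure takes the place of the large-$N$ baseline. It gives networks without propagator poles, of optimal width $O(\ln^2(1/\varepsilon))$, together with a training procedure that provably converges down to $k=0$.

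The neuron count refers to one scale at a time. The $O(\varepsilon^{-2})$ steps of Theorem 3 are a worst-case bound in exact arithmetic. We have run no numerical tests and make no claim about practical running times. The proof uses $O(N)$ symmetry and the threshold functions of Eq. (1). It does not cover the Bose-factor flow of Ref. [8] or potentials with several invariants.

Two questions follow naturally. One is whether the dependence on $k$ can also be represented with polylogarithmically many parameters. The other is whether multi-field flows have a similar invariant class.

## Appendix: Derivation details

A function $g$ on $(0,\infty)$ is *completely monotone* (CM) if $(-1)^pg^{(p)}\ge0$ for all $p\ge0$. We use three standard facts [23]:

- CM functions are exactly the Laplace transforms of positive measures on $[0,\infty)$ (Bernstein's theorem).
- Products of CM functions are CM.
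- If $g$ is CM, $h>0$ and $h'$ is CM, then $g\circ h$ is CM.

### 1. Properties of the class $\mathcal K$

Every $M\in\mathcal K$ is nonnegative, nondecreasing and concave. Hence $M(J)/J$ is nonincreasing.

**Lemma 1.** *(a) $M\in\mathcal K$ if and only if $M\ge0$ and $M'$ is CM as a function of $z=J^2$.*

*(b) For $M\in\mathcal K$ and $p\ge1$, one has $|M^{(p)}(J)|\le\frac32\,p!\,(2/J)^pM(J)$.*

*(c) $\mathcal K$ is closed under positive combinations, finite pointwise limits, and composition of nonzero members.*

*Proof.* (a) Bernstein's theorem says that $M'$ is CM in $z$ exactly when

$$
M'=b+\frac2{\sqrt\pi}\int_{(0,\infty)}w\,e^{-w^2z}\mu(dw)
$$

with $b\ge0$ and $\mu\ge0$. Integrate in $J$ and put $\mu(\{\infty\})=M(0^+)$.

(b) Equation (6) is analytic for $|\arg\zeta|<\pi/4$. For $|\arg\zeta|\le\pi/6$ we have $\operatorname{Re}\zeta^2\ge|\zeta|^2/2$, so

$$
|M(\zeta)|\le\sqrt2\,M(|\zeta|/\sqrt2).\tag{A1}
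$$

The disc $|\zeta-J|\le J/2$ lies in this sector. On it, $|M(\zeta)|\le\sqrt2M(3J/\sqrt8)\le\frac32M(J)$. Cauchy's estimate gives (b).

(c) Positive combinations are immediate. By Eq. (A1) and Vitali's theorem, pointwise convergence on a dense subset of $(0,\infty)$ implies locally uniform convergence of all derivatives. Criterion (a) thus passes to the limit.

For a composition, note that $d(M_2^2)/dz=(M_2/J)\,M_2'$. The first factor is CM in $z$ by Eq. (6), and the second by (a). Write $M_1'(J)=g(J^2)$ with $g$ CM. Then $(M_1\circ M_2)'=g(M_2^2)\,M_2'$ is CM in $z$. ∎

**Lemma 2.** *$W_0\in\mathcal W_{1/4}$.*

*Proof.* At $k=1$ we have $J=a\phi+\lambda\phi^3/2$. Hence

$$
\frac{d\rho}{dz}=G(\rho)\equiv\frac1{2(a+\lambda\rho)(a+3\lambda\rho)},
$$

and $G$ is CM in $\rho$. If $g$ is CM in $\rho$, then $-\frac d{dz}g(\rho(z))=(-g'G)(\rho(z))$, and $-g'G$ is again CM in $\rho$. By induction, $g(\rho(z))$ is CM in $z$. Applying this to $M'=1/(a+3\lambda\rho)$ gives $M\in\mathcal K$. Finally,

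$$
4\phi-J\le4\phi-\tfrac\lambda2\phi^3\le\tfrac83\sqrt{8/(3\lambda)}\le R.\qquad∎
$$

### 2. The elementary steps

*Proof of Proposition 1.* (a) The heat semigroup commutes with $\nabla$ and fixes the vector field $bJ$. By Eq. (6), the rest of $\nabla F$ is a superposition of the vector fields $Je^{-v^2|J|^2}$. Gaussian integration gives

$$
H_\tau\big[Je^{-v^2|J|^2}\big]=(1+4\tau v^2)^{-N/2-1}Je^{-u^2|J|^2},\qquad u=\frac v{\sqrt{1+4\tau v^2}}.
$$

Now $du=(1+4\tau v^2)^{-3/2}dv$ and $1-4\tau u^2=(1+4\tau v^2)^{-1}$. Changing variables yields Eq. (7).

Since $N\ge1$, both factors in Eq. (7) are nonnegative and nonincreasing. Also $S_\tau\le S$, so the growth bound is preserved.

(b) For $J\ne0$ the supremum may be taken along the ray through $J$. The derivative of the maximized expression is $M(y)-(y-J)/\delta$. It is concave in $y$, positive at $0^+$, and tends to $-\infty$. It therefore has exactly one zero $y(J)$, which is the maximizer. The envelope theorem gives

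$$
(Q_\delta F)'=\frac{y-J}\delta=M(y),\qquad\partial_\delta Q_\delta F=\tfrac12|\nabla Q_\delta F|^2.\tag{A2}
$$

The iterates $y_0=J$, $y_{i+1}=J+\delta M(y_i)$ increase to $y(J)$. By Lemma 1(c), all $y_i$ and $M\circ y_i$ belong to $\mathcal K$, and so does the limit $M\circ y$. Finally, $M(y)\le\beta(J+\delta M(y)+R)$ gives $M(y)\le\beta'(J+R)$. ∎

**Lemma 3.** *Let $F,\tilde F\in\mathcal W_\beta$ with $1/\beta-\delta\ge2$. Then*

$$
\|Q_\delta F-Q_\delta\tilde F\|\le e^{3\delta}\|F-\tilde F\|,\qquad\|H_\tau F-H_\tau\tilde F\|\le e^{12N\tau/R^2}\|F-\tilde F\|.
$$

*If $\tau\le c/(2K)$ with $K\ge1$, then also*

$$
0\le H_\tau F-F\le\frac{R^2}{2\sqrt K}\,\psi .\tag{A3}
$$

*Proof.* Differentiating $\psi$ gives

$$
(|J|+R)|\nabla\psi|\le6\psi,\qquad\Delta\psi\le12N\psi/R^2.\tag{A4}
$$

The second inequality implies $H_\tau\psi\le e^{12N\tau/R^2}\psi$, which proves the bound for $H_\tau$.

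Let $y$ be the maximizer for $F$. Then $Q_\delta F-Q_\delta\tilde F\le(F-\tilde F)(y)$. By Proposition 1(b), $y+R\le(1+\delta/2)(J+R)$. The first inequality in Eq. (A4) then gives $\psi(y)\le(1+\delta/2)^6\psi(J)\le e^{3\delta}\psi(J)$. Exchanging $F$ and $\tilde F$ proves the bound for $Q_\delta$.

For Eq. (A3), write $H_\tau F(J)=\mathbb E\,F(J+X)$ with $X$ a centered Gaussian vector. Here $\mathbb E|X|^2=2N\tau\le R^2/(6K)$. The lower bound is Jensen's inequality. The upper bound follows from $F(J+X)-F(J)\le\frac12|X|(|J|+|X|+R)$ and $|J|+R\le\frac32R\psi$. ∎

Over the whole flow, $\sum\delta=1$ and $\sum\tau=\int_0^1\nu\,ds=c/(d+2)$. The product of all Lipschitz factors is therefore at most $e^4$.

### 3. Construction of the flow

We now prove the existence and representation statements of Theorem 1.

*Monotone approximations.* Let $\pi$ be a partition of $[0,s]$ into $j$ intervals. Let $\delta_i$ be their lengths and $\tau_i$ the integrals of $\nu$ over them. Define

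$$
W_\pi^-=Q_{\delta_j}H_{\tau_j}\cdots Q_{\delta_1}H_{\tau_1}W_0,\qquad W_\pi^+=H_{\tau_j}Q_{\delta_j}\cdots H_{\tau_1}Q_{\delta_1}W_0 .
$$

Both lie in $\mathcal W_{1/(4-s)}$, by Lemma 2 and Proposition 1.

Both semigroups preserve order. Also $Q_\delta H_\tau\le H_\tau Q_\delta$, because a supremum of expectations is at most the expectation of the supremum. In abbreviated notation, dividing one interval into two gives

$$
Q_2Q_1H_2H_1\le Q_2H_2Q_1H_1\le H_2Q_2H_1Q_1\le H_2H_1Q_2Q_1 .
$$

Refinement thus raises $W^-_\pi$ and lowers $W^+_\pi$. Set $W(s)=\sup_\pi W_\pi^-$. Common refinements show that $W_\pi^-\le W(s)\le W_\pi^+$ for every $\pi$.

Suppose all $\tau_i$ equal $\tau$. Inserting $W_0\le H_\tau W_0$ into $W^+_\pi$ gives

$$
W_\pi^-\le W(s)\le W_\pi^+\le H_\tau W_\pi^- .\tag{A5}
$$

By Eq. (A3), both approximations converge to $W(s)$ in norm as $\tau\to0$. They are convex, so their radial derivatives converge almost everywhere. The limit argument of Lemma 1(c) gives $W(s)\in\mathcal W_{1/(4-s)}\subset\mathcal W_{1/3}$.

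The initial equation of state is $o(J)$. For any small $\beta>0$ it is thus bounded by $\beta(J+R')$ for some $R'$. Proposition 1, used with $R'$ in place of $R$, gives $b\le\beta/(1-\beta)$. Hence $b=0$, which is Eq. (9).

*The differential equation.* Append one interval to the partitions and pass to the limit using Lemma 3. This gives

$$
Q_\delta H_\tau W(s)\le W(s+\delta)\le H_\tau Q_\delta W(s),\qquad\tau=\int_s^{s+\delta}\nu .\tag{A6}
$$

By Eqs. (A2) and (A3), $W$ is nondecreasing in $s$ and continuous on $[0,1]\times\mathbb R^N$.

Let $\chi\ge0$ be a smooth function of compact support. Subtract $W(s)$ from Eq. (A6) and integrate against $\chi$. The outer terms become

$$
\int\chi\,(Q_\delta-1)H_\tau W+\int W\,(H_\tau-1)\chi
\quad\text{and}\quad
\int(H_\tau\chi)(Q_\delta-1)W+\int W\,(H_\tau-1)\chi .
$$

Divide by $\delta$, use Eq. (A2), and let $\delta\to0$. The gradients involved grow at most linearly, and by convexity they converge to $\nabla W(s)$ at every $J\ne0$. By dominated convergence, both expressions tend to

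$$
\int\big(\tfrac12|\nabla W|^2\chi+\nu W\Delta\chi\big).
$$

This right derivative of $\int\chi W$ is continuous in $s$. Hence $W$ solves Eq. (3) in distributions.

For $0<s<1$, the coefficient $\nu$ is smooth and positive, and $|\nabla W|^2$ is locally bounded. Interior $L^p$ estimates for the heat equation make $\nabla W$ Hölder continuous. Repeated Schauder estimates then make $W$ smooth [24]. In particular $M_k(0^+)=0$ for $k>0$.

*Return to the field.* Since $W\ge W_0$ and $W_0$ grows superlinearly, $M_k$ is unbounded. Equation (9) then gives $M_k'>0$. For $k>0$, the map $\nabla W$ is thus a diffeomorphism of $\mathbb R^N$. The inverse Legendre transform solves Eq. (1) with positive denominators.

If $\phi\ge R/2$, then $J\ge3\phi-R\ge\phi$, so $V_k'=J/\phi-k^2\ge0$. Continuity of $W$ and the bound $W\ge W_0$ give locally uniform continuity of $V_k$ on $0\le k\le1$. The solution is therefore regular and has a limit at $k=0$. ∎

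### 4. Residual bound and uniqueness

*Proof of Proposition 3.* The difference $D=F-W$ satisfies

$$
|\partial_sD-B\cdot\nabla D-\nu\Delta D|\le r\psi,\qquad B=\tfrac12\nabla(F+W).
$$

By Eq. (A4), $B\cdot\nabla\psi+\nu\Delta\psi\le\gamma\psi$, where $\gamma=3+12N\nu/R^2$ and $\int_0^1\gamma\le4$. For $\epsilon>0$, the function

$$
e^{\int_0^s\gamma}\Big[\|D(0)\|+\epsilon(1+s)+\int_0^sr\Big]\psi
$$

is a strict supersolution. It exceeds $|D|$ at $s=0$. It also does so at large $|J|$, since $D$ grows at most quadratically. The maximum principle excludes a first contact with $\pm D$ at any $s<s_1$. Let $s\to s_1$ and $\epsilon\to0$. ∎

The Legendre transform of any regular solution solves Eq. (3). For $k\ge k_0$ and large $\phi$ it has $J\ge k_0^2\phi$, so its gradient grows at most linearly. The same argument, with a larger $\gamma$ and $r=0$, shows that it equals $W$. This completes the proof of Theorem 1.

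### 5. Collocation estimates

*Proof of Proposition 2.* (a) We replace each neuron of $M$ by a candidate neuron, with relative error at most $\eta$ on $[J_-,J_+]$.

- For $w_-\le w\le w_+$, round $w$ up to the next candidate. By concavity of erf, the ratio of new to old lies in $[1,1+\eta]$.
- For $w>w_+$, including $w=\infty$, use $w_+$. Since $1-\operatorname{erf}x\le e^{-x^2}$, the ratio lies in $[1-\eta,1]$.
- For $w<w_-$, use $(w/w_-)\operatorname{erf}(w_-J)$. The function $h(x)=\operatorname{erf}(x)/x$ decreases and satisfies $h(x)\ge h(0)(1-x^2/3)$. The ratio $h(w_-J)/h(wJ)$ thus lies in $[1-\eta,1]$. The term $bJ$ is the limiting case $w\to0$.

All weights are positive, so the sum also has relative error at most $\eta$.

The nodal values of an optimal network form a nonnegative combination of vectors in $\mathbb R^{n_\xi}$. By Carathéodory's theorem for cones, at most $n_\xi$ of these vectors reproduce the same values.

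(b) On $[A,2A]$, the monic polynomial vanishing at the Chebyshev nodes is bounded by $2(A/4)^q$. By Lemma 1(b), $|M^{(q)}|/q!\le\frac32(2/A)^qM(A)$ there. So $M$ differs from its interpolating polynomial by at most $3\cdot2^{-q}M(A)$.

The same estimate holds for $M_\theta$, and $M_\theta(A)\le M_\theta(x_i)\le4M(A)$.

The two sets of nodal values differ by at most $2\eta M(A)$. The Lebesgue constant of the nodes is at most $1+\frac2\pi\ln q\le q$ [25]. Altogether,

$$
|M_\theta-M|\le(15\cdot2^{-q}+2q\eta)M(A)\le\xi M.\qquad∎
$$

**Lemma 4.** *Let $F\in\mathcal W_\beta$ with $\tilde\beta\equiv(1+\xi)^2\beta\le1/2$. If $W_\theta(0)=F(0)$ and $L(\theta;F')\le\eta$, then $W_\theta\in\mathcal W_{\tilde\beta}$ and $\|W_\theta-F\|\le2\xi R^2$.*

*Proof.* On $[J_-,J_+]$ the growth bound follows from Proposition 2(b). Below $J_-$, we have $M_\theta\le M_\theta(J_-)\le\tilde\beta R$. Above $J_+$, we have $M_\theta\le JM_\theta(J_+)/J_+\le\tilde\beta J$.

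For $J\le J_+$, integration gives

$$
|W_\theta-F|\le\xi R^2+\tfrac\xi4(J^2+2RJ)\le2\xi R^2\psi .
$$

For $J>J_+$, the growth bounds give $|W_\theta-F|\le J^2\le\xi^2R^2\psi$. ∎

### 6. Error bounds for the potential

**Lemma 5.** *Let $F\in\mathcal W_{1/2}$ have a strictly increasing radial derivative, and let $\|F-W(s)\|\le\epsilon\le1/C$. On $\phi\le\phi_{\max}$, the Legendre transforms of $F$ and $W(s)$ differ by at most $C\epsilon$. Their derivatives differ by at most $C\sqrt\epsilon$.*

*Proof.* Equations (A2), (A3) and (A6) give $W(s,0)\le W_0(0)+R^2$. Choose $J_*$ such that

$$
W_0(J_*)-W_0(0)\ge2\phi_{\max}J_*+R^2+1 .
$$

Suppose $\psi(J_*)\epsilon\le1/2$. Since $W\ge W_0$, both $F$ and $W(s)$ have slope at least $2\phi_{\max}$ at $J_*$. For $\phi\le2\phi_{\max}$, both suprema are then attained in $[0,J_*]$. They differ by at most $\psi(J_*)\epsilon$.

The derivative of either transform is the inverse of a concave increasing function $M$, extended by zero below $M(0^+)$. On $[0,2\phi_{\max}]$ it is convex and nondecreasing, with values in $[0,J_*]$. On $[0,\frac32\phi_{\max}]$ it is therefore Lipschitz with constant $2J_*/\phi_{\max}$. A forward difference with step $\sqrt\epsilon$ gives the second claim. ∎

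*Proof of Theorem 2(a).* Apply Proposition 2(a) and Lemma 4 to $W(s)\in\mathcal W_{1/3}$, with $\xi=\varepsilon^2/C$. Then use Lemma 5 and Eq. (11). ∎

*Proof of Theorem 3.* We track the growth constant, starting from $1/\beta=4$. Each $Q_{\delta_j}$ subtracts $\delta_j$ from $1/\beta$, and each of the $K+1$ fits divides it by $(1+\xi)^2$. By induction, at every stage

$$
1/\beta\ge4(1+\xi)^{-2(K+1)}-1\ge4e^{-1/4}-1>2 .
$$

Proposition 1 and Lemmas 3 and 4 therefore apply throughout. By Eqs. (7) and (8), every $F_j'$ is a nonzero member of $\mathcal K$. Proposition 2(a) then gives the first assertion.

Let $W_j^-$ be the lower approximation for the partition defined by $k_0,\dots,k_j$. It obeys the recursion (13) without fitting. Each fit adds an error of at most $2\xi R^2$, which later steps amplify by at most $e^4$. Hence

$$
\|W_{\theta_j}-W_j^-\|\le2e^4(K+1)\xi R^2\le110(K+1)\xi R^2 .
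$$

On every interval of this partition, the integral of $\nu$ equals $\tau\le c/(2K)$. Equations (A3) and (A5) give $\|W_j^--W(1-k_j^2)\|\le R^2/(2\sqrt K)$. This proves Eq. (15), and Lemma 5 gives the last statement. ∎

### 7. Lower bound on the number of neurons

*Proof of Theorem 2(b).* The scale $k^2=\lambda\rho_\Lambda$ corresponds to $s=a$. By Eq. (8), the function $W_*=Q_aW_0$ has radial derivative $M_*=(2J/\lambda)^{1/3}$. Its potential is $V_1$.

Equation (A6) gives $W_*\le W(a)\le H_\tau W_*$, with $\tau\to0$ as $c\to0$. By Lemma 5, $V_k\to V_1$ uniformly on $\phi\le\phi_{\max}$. It thus suffices to bound

$$
\epsilon=\sup_{\phi\le\phi_{\max}}|V_\theta-V_1|
$$

from below. We may assume $\epsilon\le1/C$.

*Transfer to the susceptibility.* Define $J_1$ by $M_*(J_1)=\phi_{\max}/2$. Let $U$ be either $V_\theta+k^2\rho$ or $V_1+k^2\rho$. For $J\le J_1$ and small $\epsilon$, the concave function $J\phi-U$ is smaller at $\phi_{\max}$ than at $\phi_{\max}/2$. Its maximum therefore lies in $[0,\phi_{\max}]$. It follows that $|W_\theta-W_*|\le\epsilon$ on $[0,J_1]$.

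Convexity now gives $M_\theta\le C$ on $(0,J_1/2]$. By Lemma 1(b), $|M_\theta''|+|M_*''|\le C/J^2$ there. A central second difference with step $\epsilon^{1/3}J/2$ yields

$$
|M_\theta'(J)-M_*'(J)|\le C\epsilon^{1/3}/J^2,\qquad0<J\le J_1/4.\tag{A7}
$$

*Rank argument.* Put $z_i=(J_1^2/32)\,e^{-i/\sqrt n}$ for $i=0,\dots,n$, and define the matrix

$$
P[M]_{ij}=(z_iz_j)^{1/6}M'\big(\sqrt{z_i+z_j}\big).
$$

Each neuron contributes a matrix of rank one. Hence the $(n+1)\times(n+1)$ matrix $P[M_\theta]$ is singular.

In contrast, $P[M_*]$ is a fixed positive multiple of the Toeplitz matrix with entries $g((i-j)/\sqrt n)$, where $g(x)=(2\cosh\frac x2)^{-1/3}$. Euler's beta integral and Stirling's formula give its Fourier transform,

$$
\hat g(\omega)=\frac{|\Gamma(\frac16+i\omega)|^2}{\Gamma(\frac13)}\ge\frac{e^{-4|\omega|}}C .
$$

By Poisson summation, the symbol of the Toeplitz matrix is $\sqrt n\sum_{p\in\mathbb Z}\hat g(\sqrt n(\vartheta+2\pi p))$ for $|\vartheta|\le\pi$. The least eigenvalue is at least the minimum of the symbol. Keeping only $p=0$ bounds it below by $e^{-4\pi\sqrt n}/C$.

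This eigenvalue cannot exceed the operator norm of $P[M_*]-P[M_\theta]$. Equation (A7) therefore gives

$$
e^{-4\pi\sqrt n}\le C(n+1)\,e^{\sqrt n}\,\epsilon^{1/3}.
$$

Thus $\epsilon\ge2e^{-C'\sqrt n}$ for a suitable $C'$. Finally, take $c$ so small that $|V_k-V_1|\le e^{-C'\sqrt n}$ on $\phi\le\phi_{\max}$. ∎
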